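\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tp}{{\mathsf T}}

\begin{document}
\title[Addition formulae in the two-index $\wp$-functions]
{Two-Term Addition Formulae in the Two-Index $\wp$-Functions for Non-Hyperelliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known addition formulae for $\sigma(u+v)\sigma(u-v)/\sigma(u)^2\sigma(v)^2$ on non-hyperelliptic curves contain $\wp$-functions with four or more indices. We prove that this quotient is a polynomial in the two-index functions $\wp_{ij}(u)$, $\wp_{ij}(v)$ alone for the general cyclic $(3,s)$ curve, the general $(n,s)$ curve and the general curve of each genus. We determine exactly which trigonal curves have this property. For a $(3,s)$ curve the only obstruction is the vanishing of a determinant at a half-period. On an arbitrary curve, functions with two and three indices suffice.
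\end{abstract}
\maketitle

\section{Introduction}

The model for the addition theorems of Abelian functions is Weierstrass's formula
\begin{equation}\label{weier}
\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}=\wp(v)-\wp(u),
\qquad \wp=-\frac{d^2}{du^2}\log\sigma .
\end{equation}
No derivative of $\wp$ occurs on its right-hand side. For a curve of genus $g$ we put
\[
\Phi(u,v)=\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2},\qquad
\wp_{ij}=-\partial_i\partial_j\log\sigma,\qquad \wp_{ijk}=\partial_k\wp_{ij},
\]
and so on. Baker \cite{Ba} expressed $\Phi$ as a polynomial in the $\wp_{ij}(u)$ and $\wp_{ij}(v)$ in genus two. Buchstaber, Enolskii and Leykin \cite{BEL} did so for all hyperelliptic curves by means of a Pfaffian.

The non-hyperelliptic formulae have a different appearance. That of Baldwin, Eilbeck, Gibbons and \^Onishi \cite[Theorem 8.1]{BEGO} for the cyclic $(3,5)$ curve
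\begin{equation}\label{c35}
y^3=x^5+\lambda_4x^4+\lambda_3x^3+\lambda_2x^2+\lambda_1x+\lambda_0
\end{equation}
contains six of the four-index functions
\[
Q_{ijk\ell}=\wp_{ijk\ell}-2(\wp_{ij}\wp_{k\ell}+\wp_{ik}\wp_{j\ell}+\wp_{i\ell}\wp_{jk}).
\]
Functions with four or more indices also enter the formulae for the $(3,4)$ curve \cite{EEMOP} and the cyclic $(3,7)$ and $(4,5)$ curves \cite{En,EE}; see \cite{Be} for a recent account. They cannot be removed by linear relations, because the $\wp_{ij}$ and $1$ do not span the $2^g$ functions with double poles on the theta divisor.

We show that they can nevertheless be removed. For each family of cyclic $(3,s)$ curves, including \eqref{c35}, and for each family of $(n,s)$ curves, there is a polynomial $P$ with coefficients in $\QQ(\lambda)$ such that
\begin{equation}\label{goal}
\Phi(u,v)=P\big(\wp_{ij}(u),\wp_{ij}(v)\big).
\end{equation}
We also find the curves on which such a formula breaks down. A smooth $(3,s)$ curve admits a formula \eqref{goal} if and only if
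\begin{equation}\label{cat}
\Cat(e):=\det\big(\wp_{ijk\ell}(e)\big)_{i\le j,\;k\le\ell}\neq0
\end{equation}
at every half-period $e$ with $\sigma(e)\ne0$. The same criterion holds for every curve whose Jacobian has Picard number one. For an arbitrary trigonal curve there is exactly one further condition, which concerns maps to elliptic curves. Some smooth curves \eqref{c35} fail the test, so the coefficients of $P$ must have denominators. A search with coefficients in $\QQ[\lambda]$, of the kind used in \cite{BEGO}, therefore cannot detect \eqref{goal}.

Formula \eqref{goal} is equivalent to the statement that the $\wp_{ij}$ embed the affine Kummer variety. The closest earlier result is that of Ben-Zvi and Biswas \cite{BB}, who proved that this map, which they call the Klein map, is finite. By Farkas and Izadi \cite{FI}, the $\wp_{ijk\ell}(e)$ are the coefficients of the Scorza quartic of \cite{DK}, and \eqref{cat} is its catalecticant. Its non-vanishing is known for general spin curves \cite{TZ} and for hyperelliptic ones \cite{CR}. We need it on the special families above, and prove it there.

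Our results give the existence of $P$, but not a closed expression for it. We also do not give a criterion for curves of gonality at least four whose Jacobians have Picard number greater than one.

Section 2 recalls the $\sigma$-function and the Szeg\H{o} kernel. Section 3 reduces \eqref{goal} to three geometric conditions. Section 4 decides the first two for all trigonal curves, and Section 5 treats the third, which is \eqref{cat}. The addition theorems are stated and proved in Section 6.

\section{The sigma function}

Let $C$ be a smooth projective complex curve of genus $g\ge1$, with canonical bundle $K$, a basis $\omega=(\omega_1,\dots,\omega_g)$ of holomorphic differentials and Jacobian $J=\CC^g/\Lambda$. A $\sigma$-function of $C$ is a Riemann theta function with half-integer characteristic, multiplied by a non-zero constant and the exponential of a quadratic form. For the $(n,s)$ curve
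\begin{equation}\label{ns}
y^n=x^s+\sum_{ni+sj<ns}\lambda_{ij}x^iy^j,\qquad 2\le n<s,\quad \gcd(n,s)=1,
\end{equation}
we use the usual normalisation, for which $\sigma\in\QQ[\lambda][[u]]$ \cite{Na}. This curve has one point $\infty$ at infinity, and $(g-1)\infty$ is a theta characteristic. It is called cyclic if $\lambda_{ij}=0$ for $j>0$.

Let $\Theta\subset J$ be the divisor of $\sigma$, and let $U=J\setminus\Theta$, an affine variety. We study the map
\[
\wp=(\wp_{ij})_{i\le j}:U\longrightarrow\CC^{g(g+1)/2}.
\]
Other choices of $\omega$ and $\sigma$ alter it by a half-period translation of the source and an affine transformation of the target. In Sections 2--5 we therefore take $\omega$ normalised and $\sigma$ equal to a theta function.

The points $u\in U$ correspond to the line bundles $L_u$ of degree $g-1$ without sections, and $L_{-u}=KL_u^{-1}$. The half-periods in $U$ correspond to the ineffective theta characteristics, all of which are even. With $\mathcal E$ the prime form, the Szeg\H{o} kernel
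\[
S_u(p,q)=\frac{\sigma\big(u+\int_q^p\omega\big)}{\sigma(u)\,\mathcal E(p,q)}=-S_{-u}(q,p)
\]
is the unique section of $L_u\boxtimes L_{-u}$ whose only pole is a simple one, of residue $1$, along the diagonal $\Delta\subset C\times C$. If $\Omega$ is the normalised fundamental bidifferential, then \cite[Corollary 2.12 and Proposition 2.10]{Fay} give
\begin{gather}
S_u(p,q)S_u(q,p)=-\Omega(p,q)+\sum\wp_{ij}(u)\,\omega_i(p)\omega_j(q),\label{F2}\\
\sum_k\omega_k(r)\,\partial_k\log S_u(p,q)
=-\frac{S_u(p,r)S_u(r,q)}{S_u(p,q)}-d_r\log\frac{\mathcal E(r,p)}{\mathcal E(r,q)}.\notag
\end{gather}
Put $c_u(p,q,r)=S_u(p,q)S_u(q,r)S_u(r,p)$. Differentiating \eqref{F2}, we get
\begin{equation}\label{F3}
W_u(p,q,r):=\sum\wp_{ijk}(u)\,\omega_i(p)\omega_j(q)\omega_k(r)=-c_u(p,q,r)-c_u(p,r,q).
\end{equation}
The rank of $d\wp$ at $u$ is the dimension of the span of the differentials $W_u(p,q,\cdot)$.

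Let $T_u$ be the divisor of zeros of $S_u$. For $X\in\CC^g$ put $f_X=\partial_X\log S_u$, the derivative being taken in $u$. The poles of $f_X$ lie on $T_u$.

\begin{lemma}\label{T}
The divisor $T_u$ is disjoint from $\Delta$ and contains no fibre. It has degree $g$ over each factor, induces the identity of $J$, and determines $u$. Its transpose $T_u^\tp$ is $T_{-u}$. If $X\ne0$, then $f_X$ has a pole.
\end{lemma}

\begin{proof}
The first assertion holds because $\sigma(u)\ne0$. The next ones follow from $S_{-u}(p,q)=-S_u(q,p)$ and the fact that $T_u$ cuts out a member of $|L_u(q)|$ on $C\times\{q\}$. If $f_X$ has no pole, then $d_pf_X$ is a holomorphic differential with $a$-periods $0$ and $b$-periods $-2\pi iX_j$. Hence $X=0$.
\end{proof}

\section{Abelian functions}

\begin{lemma}\label{red}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ is a polynomial in the $\wp_{ij}(u)$ and $\wp_{ij}(v)$.
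\item[(b)] Every even Abelian function holomorphic on $U$ is a polynomial in the $\wp_{ij}$.
\item[(c)] The following three conditions hold:
\begin{enumerate}
\item[(I)] $\wp(u)=\wp(u')$ implies $u'=\pm u$;
\item[(II)] $d\wp$ is injective at each $u\in U$ with $2u\ne0$;
\item[(III)] $\Cat(e)\ne0$ at each half-period $e\in U$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann's addition formula, $\Phi(u,v)=\sum_a F_a(u)F'_a(v)$ for two bases $(F_a)$ and $(F'_a)$ of $\varGamma(J,\OO(2\Theta))$, a space of even functions. So the functions $\Phi(\cdot,v)$ span this space, and (a) says that it is contained in $\CC[\wp_{ij}]$. As $\Theta$ is irreducible, $|2\Theta|$ embeds $J/\pm1$ \cite[Theorem 4.8.1]{BL}. Hence $\varGamma(J,\OO(2\Theta))$ generates the coordinate ring of $U/\pm1$, and (a) is equivalent to (b).

Statement (b) says that $\wp$ is a closed embedding of $U/\pm1$. The map $\wp$ is finite \cite{BB}; here is a short proof. If it were not proper, there would be a holomorphic arc $u(t)$, lying in $U$ for $t\ne0$, with $u(0)\in\Theta$ and all $\wp_{ij}(u(t))$ holomorphic at $0$. Integrating twice, we would find that $(\partial_i\log\sigma)(u(t))$ and $\log\sigma(u(t))$ are holomorphic at $0$, which is absurd. A proper map of affine varieties is finite.

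A finite map is a closed embedding exactly when it is injective on points and on Zariski tangent spaces. At a half-period $e$, the cotangent space of $U/\pm1$ consists of the quadratic forms in $z=u-e$, and the differential of $\wp_{ij}$ is $\frac12\sum\wp_{ijk\ell}(e)z_kz_\ell$. This gives (c).
\end{proof}

The next proof is the familiar recovery of a kernel from its principal minors of orders two and three.

\begin{proposition}\label{three}
On every curve, the $\wp_{ij}$ and $\wp_{ijk}$ generate the ring of Abelian functions holomorphic on $U$.
\end{proposition}

\begin{proof}
These functions define a finite map, so we check points and tangent vectors. By \eqref{F2} and \eqref{F3}, their values determine the sum and the product of $c_u(p,q,r)$ and $c_u(p,r,q)$. These two forms are distinguished by the signs of their leading singularities at $p=q=r$. So $c_u$ is determined, hence $T_u$, hence $u$.

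If $\partial_X$ annihilates all the functions at $u$, the same argument gives $\partial_Xc_u=0$, that is, $f_X(p,q)+f_X(q,r)+f_X(r,p)=0$. As $T_u$ contains no fibre, the poles of the three terms cannot cancel. Thus $X=0$ by Lemma \ref{T}.
\end{proof}

\begin{proposition}\label{picard}
If $J$ has Picard number one, then {\rm(I)} and {\rm(II)} hold.
\end{proposition}

\begin{proof}
By hypothesis, every Rosati-symmetric endomorphism of $J$ is an integer. Let $0<B\le T_u$ be a divisor of degrees $d_1,d_2$ such that $B$ and $B^\tp$ induce the same endomorphism. This endomorphism is an integer $k$, and the Lefschetz formula gives $0=B\cdot\Delta=d_1+d_2-2gk$. Since $0<d_1+d_2\le2g$, we must have $B=T_u$.

If $\wp(u)=\wp(u')$, then $T_u+T_u^\tp=T_{u'}+T_{u'}^\tp$ by \eqref{F2}. Write $T_u=A+B$ and $T_{u'}=A+B'$, with $A=\min(T_u,T_{u'})$. As $B$ and $B'$ have no common component, $B'\le B^\tp$ and $B\le B'^\tp$. Thus $B'=B^\tp$. Both $T_u$ and $T_{u'}$ induce the identity, so $B=0$ or $B=T_u$ by the first paragraph. This means that $u'=\pm u$.

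If $\partial_X\wp(u)=0$ with $X\ne0$, then $f_X(p,q)=-f_X(q,p)$. The poles of $f_X$ therefore lie on the symmetric divisor $\min(T_u,T_u^\tp)$. This divisor is non-zero, so it equals $T_u$, and $2u=0$.
\end{proof}

\section{Trigonal curves}

In this section $x:C\to\PP^1$ has degree three, and $H=x^*\OO(1)$.

\begin{definition}
The pair $(C,x)$ is \emph{exceptional} if there is a map $\pi:C\to E$ of degree $m\ge2$ to an elliptic curve such that $(\pi,x):C\to E\times\PP^1$ is an embedding.
\end{definition}

In that case $C$ is cut out by a section of $N\boxtimes\OO(m)$ with $\deg N=3$, and adjunction gives
\begin{equation}\label{adj}
K=\pi^*N\otimes H^{m-2},\qquad g=3m-2 .
\end{equation}
We shall prove that (I) and (II) both hold precisely when $(C,x)$ is not exceptional.

\subsection{Triangles and cross-ratios}
For $u\in U$ we have $x_*L_u=\OO(-1)^{\oplus3}$. Hence $H^0(L_uH)$ has dimension three and restricts isomorphically to every scheme-theoretic fibre of $x$. It defines a map $\varphi_u:C\to\PP^2$ which embeds each fibre as a non-collinear scheme of length three. We call this scheme the \emph{triangle} of the fibre.

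The kernel $k_u(p,q)=(x(p)-x(q))S_u(p,q)$ is a holomorphic section of $L_uH\boxtimes L_{-u}H$. If $\{q,q',q''\}$ is an unramified fibre, then $k_u(\cdot,q)/dx(q)$ takes the values $1,0,0$ on it. It is thus an equation of the side opposite $\varphi_u(q)$, and $\varphi_{-u}(q)$ is this side, regarded as a point of the dual plane.

For two unramified fibres $\{p_i\}$ and $\{q_j\}$ over $\xi$ and $\eta$, put
\[
M=M_u(\xi,\eta)=\big(k_u(p_i,q_j)\big)_{i,j=1}^3,
\]
using $dx$ and local trivialisations of $L_u$. By interpolation, $(M^{-1})_{ji}=k_u(q_j,p_i)$. So $M_{-u}$ is the inverse transpose of $M_u$, and by \eqref{F2} the products
\[
P_{ij}=M_{ij}(M^{-1})_{ji}
\]
depend only on $\wp(u)$. Write $u\approx u'$ if $M_u$ and $M_{u'}$ differ, for general $(\xi,\eta)$, by a rescaling of rows and columns. The matrix calculation in the next lemma is known in the study of the relative gain array; compare \cite{JS}.

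\begin{lemma}\label{cross}
If $\wp(u)=\wp(u')$, then $u\approx u'$ or $u\approx-u'$. If $\partial_X\wp(u)=0$ and $u\not\approx-u$, then $f_X(p_i,q_j)$ has the form $a_i+b_j$.
\end{lemma}

\begin{proof}
Put $z_j=M_{1j}(M^{-1})_{j2}$, $w_j=M_{2j}(M^{-1})_{j1}$ and $\chi_u=M_{11}M_{22}/M_{12}M_{21}$. Then
\[
\sum z_j=\sum w_j=0,\qquad z_jw_j=P_{1j}P_{2j},\qquad z_1/z_2=\chi_uP_{21}/P_{22}.
\]
Expanding $z_3w_3=(z_1+z_2)(w_1+w_2)$, we see that $\chi_u$ satisfies
\[
P_{12}P_{21}\,\chi+P_{11}P_{22}\,\chi^{-1}=P_{13}P_{23}-P_{11}P_{21}-P_{12}P_{22}.
\]
The product of the roots is $\chi_u\chi_{-u}$, so the other root is $\chi_{-u}$. The relation $\sum z_j=0$ expresses the remaining cross-ratios of the first two rows rationally in $\chi_u$ and the $P_{ij}$. The same argument for columns then gives all the cross-ratios of $M$.

These are identities of meromorphic functions on the connected surface $\widetilde C\times\widetilde C$, where $\widetilde C$ is the Galois closure of $x$. This proves the first assertion. In the second, $\chi_u$ is a simple root, so $\partial_X$ annihilates it and all the other cross-ratios.
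\end{proof}

\subsection{The zeros of the matrix $M$}
Let $Z$ denote an irreducible curve in $\PP^1\times\PP^1$ other than a fibre or the diagonal. Every component of $T_u$ lies over such a curve. Indeed, each component of $\{x(p)=x(q)\}$ meets $\Delta$ at a ramification point, so none is contained in $T_u$.

Near a general point of $Z$, the matrix $M$ is holomorphic and invertible. A row with two zeros means that the two triangles share a vertex, and a column with two zeros means that they share a side. Replacing $u$ by $-u$ exchanges these possibilities. We call $Z$
\begin{itemize}
\item \emph{ordinary} for $u$ if no row or column of $M|_Z$ has two zeros;
\item \emph{monomial} for $u$ if $M|_Z$ has only three non-zero entries, that is, the triangles coincide;
\item \emph{mixed} for $u$ otherwise.
\end{itemize}
Let $u_0\in J$ correspond to the line bundle $K^2H^{1-g}$.

\begin{lemma}\label{types}
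{\rm(a)} Let $Z$ be ordinary for $u$. If $u\approx u'$, then $T_u$ and $T_{u'}$ agree over $Z$. If $f_X(p_i,q_j)=a_i+b_j$, then $f_X$ has no pole over $Z$.

{\rm(b)} If $Z$ is monomial for $u$, the six vanishing entries of $M$ have simple zeros along $Z$.

{\rm(c)} Suppose that $(C,x)$ is not exceptional, that $Z$ is mixed for $u$, and that a row of $M|_Z$ has two zeros. Then $u=u_0$, the curve $\varphi_u(C)$ is a conic, and $T_u$ is reduced.
\end{lemma}

\begin{proof}
(a) Label the points so that the off-diagonal entries of $M|_Z$ are non-zero. We have $\ord_Z(M_{u'})_{ij}-\ord_ZM_{ij}=\alpha_i+\beta_j$ for some integers $\alpha_i,\beta_j$. Comparing determinants gives $\sum\alpha_i+\sum\beta_j=0$. The six numbers $\alpha_i+\beta_j$ with $i\ne j$ are non-negative with sum zero, so they vanish. The other three then vanish as well, since for instance
\[
\alpha_1+\beta_1=(\alpha_1+\beta_2)+(\alpha_3+\beta_1)-(\alpha_3+\beta_2).
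\]
The same identity proves the statement about $f_X$.

(b) Locally $Z$ is a graph $\eta=h(\xi)$, and the fibres over $\xi'$ and $h(\xi')$ have the same triangle. So $M(\xi,h(\xi'))$ is $M(\xi,\xi')$ with its columns relabelled and multiplied by units. The off-diagonal entries of $M(\xi,\xi')$ are $(\xi-\xi')S_u(p_i,q_j)$. They vanish simply on the diagonal, because no component of $T_u$ lies over it.

(c) Let $C'$ be the normalisation of $\varphi_u(C)$. The map $\pi:C\to C'$ has degree $m\ge2$, and $(\pi,x)$ is an embedding because it embeds each fibre of $x$. The divisors $\pi_*x^{-1}(\xi)$ are linearly equivalent and have degree three. Two distinct ones pass through a general point of $C'$, so they do not lie in a pencil. Hence $C'$ has genus at most one, and $C'=\PP^1$ as $(C,x)$ is not exceptional.

Adjunction on $\PP^1\times\PP^1$ gives $K=\pi^*\OO(1)\otimes H^{m-2}$ and $g=2m-2$. Since $\deg L_uH=g+2=2m$, the image is a conic and $L_uH=\pi^*\OO(2)$. Thus $L_u=K^2H^{1-g}$. At a general point of a component of $T_u$, the kernel $k_u(p,q)$ is a unit times $(\pi(p)-\pi(q'))(\pi(p)-\pi(q''))$. There $\pi(q')\ne\pi(q'')$ and $\pi$ is unramified at $p$, so the zero is simple.
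\end{proof}

\subsection{Change of base}

\begin{lemma}\label{base}
Suppose that $(C,x)$ is the pull-back of a smooth triple cover $x_1:C_1\to\PP^1$ of genus $g_1$ by a map $h:\PP^1\to\PP^1$ of degree $d$. Let $\psi:C\to C_1$ be the projection, and suppose that $L_uH=\psi^*(L_{u_1}H_1)$, where $L_{u_1}$ has no cohomology.

{\rm(a)} If $g_1=1$, the rank of $d\wp$ at $u$ is at most $2d-1$.

{\rm(b)} If $g_1\ge2$ and $d\wp$ is injective at $u_1$, then it is injective at $u$.
\end{lemma}

\begin{proof}
Write $h=h_0/h_1$ in lowest terms, and put
\[
\beta(\xi,\eta)=\frac{h_0(\xi)h_1(\eta)-h_0(\eta)h_1(\xi)}{\xi-\eta},\qquad
\beta_{pq}=\beta(x(p),x(q)).
\]
By its interpolation property, $k_u(p,q)/dx(q)$ is pulled back from $C_1\times C_1$. Hence \eqref{F3} gives
\[
W_u(p,q,r)=\frac{\beta_{pq}\beta_{qr}\beta_{rp}}{\beta_{pp}\beta_{qq}\beta_{rr}}\;(\psi^*W_{u_1})(p,q,r).
\]
As $p$ runs through a general fibre of $\psi$, the polynomials $\beta(x(p),\cdot)$ run through a Lagrange basis of the polynomials of degree less than $d$. The same holds for $q$. So the span of the $W_u(p,q,\cdot)$ is that of the differentials
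\[
\psi^*\nu\cdot A(x)/\beta(x,x),\qquad \deg A\le2d-2,
\]
with $\nu$ in the span of the $W_{u_1}(p_1,q_1,\cdot)$. This proves (a).

For (b), note that $K=\psi^*K_1\otimes H^{2d-2}$. Also $x_{1*}K_1=\OO(-2)\oplus\OO(a)\oplus\OO(b)$, where $a,b\ge0$ because $h^0(H_1)=2$. Therefore
\[
x_*K=\OO(-2)\oplus\OO(da+2d-2)\oplus\OO(db+2d-2).
\]
Since $h_0,h_1$ are coprime and $2d-2\ge d-1$, the products $h_0^ih_1^{a-i}A$ span all polynomials of degree at most $da+2d-2$, and likewise for $b$. The differentials above thus span $H^0(K)$.
\end{proof}

\subsection{The conditions (I) and (II)}

\begin{proposition}\label{trig}
If $(C,x)$ is not exceptional, then {\rm(I)} and {\rm(II)} hold.
\end{proposition}

\begin{proof}
(I) Let $\wp(u)=\wp(u')$. By Lemma \ref{cross} we may assume that $u\approx u'$. If $u\ne u'$, then $T_u$ and $T_{u'}$ differ over some $Z$. By Lemma \ref{types}(a), $Z$ is ordinary for neither point. By (b) it is not monomial for both, since the $P_{ij}$ fix the positions of the zeros. If it is mixed for both, then $u,u'\in\{\pm u_0\}$ by (c), and we are done.

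Suppose finally that $Z$ is monomial for $u'$ and mixed for $u$. Label the points so that $(P_{ij})$ is the identity matrix on $Z$. The diagonal entries of $M_u$ and $M_{u'}$ are then units. By (b), $\ord_Z(M_u)_{ij}=1+\alpha_i-\alpha_j$ for $i\ne j$, where the $\alpha_i$ are not all equal. So $T_u$ is not reduced, contrary to (c).

(II) We use induction on $g$. Suppose that $2u\ne0$, $X\ne0$ and $\partial_X\wp(u)=0$. We first show that some $Z$ is monomial for $u$.

If every $Z$ were ordinary, Lemma \ref{types}(a) would give $u\not\approx-u$. Lemmas \ref{cross} and \ref{types}(a) would then show that $f_X$ has no pole, which is false. So suppose that some $Z$ is mixed. After changing the sign of $u$, we have $u=u_0$, and the triangles are inscribed in a conic. Hence $M_{ij}=0$ exactly when $\varphi_u(p_i)$ is a vertex of the side opposite $\varphi_u(q_j)$.

Now take $Z$ under a polar component of $f_X$. As $f_X(p,q)=-f_X(q,p)$, this component lies in both $T_u$ and $T_{-u}$. If the triangles over $Z$ shared only the vertex $\varphi_u(p_1)=\varphi_u(q_1)$, the zeros of $M_u$ would be at $(1,2),(1,3)$ and those of $M_{-u}$ at $(2,1),(3,1)$, with none in common. If they shared exactly two vertices, they would share a side, and Lemma \ref{types}(c) would give $-u=u_0=u$. So they coincide, and $Z$ is monomial.

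It follows that the non-constant map $\PP^1\to\operatorname{Hilb}^3\PP^2$ given by the triangles factors through a map $h:\PP^1\to\PP^1$ of degree $d\ge2$. Pulling back the universal subscheme, we obtain a triple cover $C_1\subset\PP^2\times\PP^1$ whose pull-back by $h$ is $C$. It is smooth and connected because $\psi:C\to C_1$ is faithfully flat. Define $L_{u_1}$ by $L_{u_1}H_1=\OO_{\PP^2}(1)|_{C_1}$. The triangles are non-collinear, so $x_{1*}L_{u_1}=\OO(-1)^{\oplus3}$, and Lemma \ref{base} applies.

Since $KH^2=\psi^*(K_1H_1^2)$ and $2u\ne0$, the bundle $L_{u_1}$ is not a theta characteristic. In particular $g_1\ne0$. If $g_1=1$, or if $C_1$ were exceptional, then $C$ would be exceptional. So $2\le g_1<g$, and $d\wp$ is injective at $u_1$ by induction. Lemma \ref{base}(b) now contradicts the choice of $X$.
\end{proof}

\begin{proposition}\label{exc}
If $(C,x)$ is exceptional, then {\rm(I)} or {\rm(II)} fails. If moreover $C$ is a $(3,s)$ curve and $x$ is its coordinate function, then {\rm(III)} fails.
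\end{proposition}

\begin{proof}
Identify $E$ with $\operatorname{Pic}^0E$. For $t\in E$, let $u(t)\in J$ correspond to $\pi^*(N\otimes t)\otimes H^{-1}$. The fibres of $x$ are divisors $D_\xi\in|N|$. For $t\ne0$, the space $H^0(N\otimes t)$ restricts isomorphically to each of them. Hence $u(t)\in U$, and $\varphi_{u(t)}$ is $\pi$ followed by an embedding of $E$ as a plane cubic.

If the $D_\xi$ lie in a pencil, then $C$ is the pull-back of a triple cover $E\to\PP^1$ by a map of degree $m$. By Lemma \ref{base}(a), $d\wp$ has rank at most $2m-1<g$ at every $u(t)$ with $t\ne0$. So (II) fails.

In any case, the side opposite a vertex $\pi(q)$ meets the cubic in $\pi(q')$, $\pi(q'')$ and $\pi(q)+t$. Thus $T_{u(t)}=B+A_t$, where $B$ is independent of $t$ and $A_t=\{\pi(p)=\pi(q)+t\}$. As $A_t^\tp=A_{-t}$, the bidifferentials \eqref{F2} at $u(t)$ and $u(-t)$ have the same divisor and the same leading singularity. Hence $\wp(u(t))=\wp(u(-t))$. For general $t$ this contradicts (I), unless $2u(0)=0$.

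If $2u(0)=0$, then $\varphi_{-u(t)}=\varphi_{u(-t)}$ also factors through $\pi$. So $\pi(q)$ determines the opposite side, and therefore $D_{x(q)}$. The general $D_\xi$ are then the fibres of a map from $E$ to a rational curve, and we are in the case of a pencil. This proves the first assertion.

On an exceptional $(3,s)$ curve we have $K=\OO((2g-2)\infty)=H^{2m-2}$. By \eqref{adj}, $\pi^*N=H^m$, so $2u(0)=0$. Hence $d\wp$ is nowhere injective on the curve $u(t)$, $t\ne0$. This curve passes through a half-period $e\in U$ when $t$ has order two. If $\Cat(e)$ were non-zero, $\wp$ would embed a neighbourhood of $e$ in $U/\pm1$, and $d\wp$ would be injective at all nearby points other than $e$. So $\Cat(e)=0$.
\end{proof}

\section{The four-index functions at the half-periods}

Let $\kappa$ be an ineffective theta characteristic, $e$ the corresponding half-period, and $\theta=\theta[\kappa]$. Let $\Psi$ be the symmetric four-linear form given by the fourth derivatives of $\log\theta$ at $0$. Its coefficients are the numbers $-\wp_{ijk\ell}(e)$. We write $\Cat(\kappa)$ for $\Cat(e)$.

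\subsection{Real curves}
The positivity argument below is the one used by Regev and Stephens-Davidowitz \cite{RS} for moments of Gaussians on lattices.

\begin{lemma}\label{real}
If $C$ has a purely imaginary period matrix, then the zero characteristic $\kappa$ is ineffective and $\Cat(\kappa)\ne0$.
\end{lemma}

\begin{proof}
Clearly $\theta(0)>0$. Riemann's formula gives
\[
\frac{\theta(u+v)\theta(u-v)}{\theta(u)^2\theta(v)^2}=F(u)\cdot F(v),
\]
where $F$ is the vector of second-order theta functions divided by $\theta^2$. This vector is real on $\mathbf R^g$. Up to terms of degree six, the left-hand side is $\theta(0)^{-2}\big(1+\frac12\Psi(u,u,v,v)\big)$. Hence
\[
\Psi_{ijk\ell}=\tfrac12\theta(0)^2\;\partial_i\partial_jF(0)\cdot\partial_k\partial_\ell F(0).
\]
The vectors $\partial_i\partial_jF(0)$, $i\le j$, are independent, because $F$ embeds the Kummer variety near $0$. Their Gram matrix is therefore positive definite.
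\end{proof}

\subsection{Sewing two curves}
For cyclic curves we use degeneration. At a separating node $\Psi$ tends to the sum of the forms of the two components (see also \cite{CR}). The catalecticant of this sum is zero, so we need the second-order term.

A point $p$ with a local coordinate, used as an argument of $\Psi$, stands for the vector $\omega(p)$. Put
\begin{align*}
\rho(p,q)&=S_e(p,q)^2=\Omega(p,q)+(\log\theta)''(0)\big(\omega(p),\omega(q)\big),\\
G(p,q)&=\Psi(p,p,q,q)+2\rho(p,q)^2 .
\end{align*}

\begin{definition}
A curve with marked points and a theta characteristic $\kappa$ is \emph{good} if $\kappa$ is ineffective, $\Cat(\kappa)\ne0$, the form $\Psi(p,p,\cdot,\cdot)$ is non-degenerate for each marked point $p$, and $G(p,q)\ne0$ for distinct marked points $p,q$.
\end{definition}

\begin{lemma}\label{sew}
Sew two good curves $C_1,C_2$ at marked points $a\in C_1$, $b\in C_2$ by the relation $z_1z_2=t$. For small $t\ne0$, the resulting curve is good, with the characteristic $(\kappa_1,\kappa_2)$ and the remaining marked points.
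\end{lemma}

\begin{proof}
We use Yamada's formulae \cite{Ya}, reviewed in \cite[Section 3.2]{MT}. The following quantities are holomorphic in $t$, and we give them up to $O(t^2)$. The period matrix has diagonal blocks $\tau_1,\tau_2$ and off-diagonal block $-2\pi i\,t\,\omega(a)\omega(b)^\tp$. For $p\in C_1$ and $q\in C_2$,
\begin{gather*}
\omega_t(p)=\big(\omega(p),-t\,\Omega_1(p,a)\omega(b)\big),\qquad
\omega_t(q)=\big(-t\,\Omega_2(q,b)\omega(a),\omega(q)\big),\\
\Omega_t(p,q)=-t\,\Omega_1(p,a)\Omega_2(q,b).
\end{gather*}
For two points of $C_i$, the form $\Omega_t$ is $\Omega_i$.

Write $\CC^g=V_1\oplus V_2$ with coordinates $(u,w)$, and put $\alpha=\log\theta_1(u)$, $\beta=\log\theta_2(w)$. These are even functions. Subscripts $a,b$ denote derivatives along $\omega(a),\omega(b)$. By the heat equation,
\begin{equation}\label{exp}
\log\theta_t=\alpha+\beta-t\alpha_a\beta_b
+\tfrac12t^2\big(\alpha_{aa}\beta_{bb}+\alpha_{aa}\beta_b^2+\alpha_a^2\beta_{bb}\big)+R .
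\end{equation}
Here $R=O(t^2)$, and its part of bidegree $(2,2)$ is $O(t^3)$. Indeed, the $t^2$-terms of the period matrix contribute only functions of $u$, functions of $w$, and functions odd in both. The quadratic part of \eqref{exp} gives
\begin{equation}\label{rho}
\rho_t(p,q)=-t\,\rho_1(p,a)\rho_2(q,b)+O(t^2).
\end{equation}

Denote homogeneous parts by superscripts, and change coordinates to
\[
\tilde u=u-t\,\beta^{(2)}_b(w)\,\omega(a),\qquad \tilde w=w-t\,\alpha^{(2)}_a(u)\,\omega(b).
\]
Up to a remainder of the same kind as $R$, the quartic part of \eqref{exp} becomes
\[
\alpha^{(4)}(\tilde u)+\beta^{(4)}(\tilde w)+\tfrac12t^2\alpha^{(4)}_{aa}(\tilde u)\,\beta^{(4)}_{bb}(\tilde w).
\]
So in the new coordinates $\Psi_t=\Psi_1\oplus\Psi_2+O(t^2)$, and for $X,X'\in V_1$, $Y,Y'\in V_2$,
\begin{equation}\label{mixed}
\Psi_t(X,X',Y,Y')=\tfrac12t^2\,\Psi_1(a,a,X,X')\,\Psi_2(b,b,Y,Y')+O(t^3).
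\end{equation}
The formulae for $\omega_t(p)$ and $\omega_t(q)$ hold in the new coordinates with $\rho_i$ in place of $\Omega_i$.

Divide the rows of the catalecticant matrix indexed by $V_1\otimes V_2$ by $t^2$. The limit at $t=0$ is block triangular. Its diagonal blocks are the two catalecticant matrices and $\frac12\Psi_1(a,a,\cdot,\cdot)\otimes\Psi_2(b,b,\cdot,\cdot)$, all of which are invertible.

For a marked point $p\in C_1$, the form $\Psi_t(p,p,\cdot,\cdot)$ has the block matrix
\[
\begin{pmatrix}\Psi_1(p,p,\cdot,\cdot)+O(t)&O(t^2)\\
O(t^2)&\frac12t^2\,G_1(p,a)\,\Psi_2(b,b,\cdot,\cdot)+O(t^3)\end{pmatrix},
\]
which is invertible for small $t\neq0$. The same argument applies on $C_2$.

For two marked points on the same component, $G_t\ne0$ by continuity. For $p\in C_1$ and $q\in C_2$, put $A_1=\Psi_1(p,p,a,a)$, $A_2=\Psi_2(q,q,b,b)$, $\rho_1=\rho_1(p,a)$ and $\rho_2=\rho_2(q,b)$. Then \eqref{rho} and \eqref{mixed} give
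\begin{align*}
G_t(p,q)&=t^2\big(\tfrac12A_1A_2+A_1\rho_2^2+A_2\rho_1^2+2\rho_1^2\rho_2^2\big)+O(t^3)\\
&=\tfrac12t^2\,G_1(p,a)\,G_2(q,b)+O(t^3).\qedhere
\end{align*}
\end{proof}

\subsection{Cyclic trigonal curves}
Let $C\to\PP^1$ be a cyclic triple cover, with automorphism $\zeta$. Since $1+\zeta+\zeta^2=0$ on $J$, no non-zero point of order two is fixed by $\zeta$. So there is exactly one invariant theta characteristic $\kappa_0$.

\begin{proposition}\label{cyc}
Let $\kappa\ne\kappa_0$ be an even theta characteristic on a cyclic triple cover with $k\ge3$ branch points, and mark the ramification points. By moving the branch points, with $\kappa$ following continuously, one can reach a good curve.
\end{proposition}

\begin{proof}
For $k=3$ the curve is $(\wp')^2=4\wp^3-g_3$, and $\kappa$ corresponds to a root $\varepsilon\ne0$ of the cubic. We have $\Psi=-6\varepsilon^2$ and $\rho(p,q)=\wp(p-q)-\varepsilon$. The difference of two distinct ramification points is a zero of $\wp$. So $G=-4\varepsilon^2$, and the curve is good.

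Let $k\ge4$, and write $\kappa=\kappa_0+v$ with $0\ne v\in H^1(C,\ZZ/2)$. The unramified cover of $C$ defined by $v$ and $\zeta v$ is Galois over $\PP^1$ with group $A_4$. Its local monodromies $\gamma_1,\dots,\gamma_k$ are $3$-cycles which generate $A_4$. There are two conjugacy classes of $3$-cycles, corresponding to the two possible local monodromies of $C$.

Let two consecutive branch points collide, where $\gamma_i$ and $\gamma_{i+1}$ are distinct and conjugate. The curve degenerates to the union of two cyclic covers, $E$ and $C_1$, joined at ramification points. The cover $E$ has three branch points. The cover $C_1$ has $k-1$, and its monodromies are obtained by replacing the pair by its product. On each component, $v$ is non-zero exactly when the monodromies of that component generate $A_4$. This is so on $E$, where the invariant characteristic is the odd one. Hence $\kappa$ is even on $E$, and therefore on $C_1$.

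We claim that the collision can be chosen so that $\kappa$ is not invariant on $C_1$. At least two of the $\gamma_i$ are conjugate, and at least three if $k\ge5$. Bring two such, respectively three, to the first positions by braid moves. We may assume that they are not all equal. Otherwise, bring next to the last of them a monodromy which does not commute with it, and apply the square of the elementary braid to that pair.

For $k=4$, let the first two points collide. Then $C_1$ is elliptic, and an even characteristic on it is not invariant. For $k\ge5$, suppose that $\gamma_1\ne\gamma_2$; the case $\gamma_2\ne\gamma_3$ is symmetric. If $\gamma_1\gamma_2,\gamma_3,\dots,\gamma_k$ generate $A_4$, let the first two points collide. If not, these elements lie in a subgroup of order three, which contains neither $\gamma_1$ nor $\gamma_2$. Then $\gamma_2\ne\gamma_3$, and $\gamma_1,\gamma_4$ generate $A_4$, so we let the second and third points collide. This proves the claim.

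By induction we may move the branch points of $C_1$ until it is good. Sew it to $E$, using local coordinates in which $\zeta$ acts linearly. The two actions are by inverse characters, so the sewn curve is a cyclic triple cover. With its characteristic, it belongs to the same connected family as $(C,\kappa)$. It is good by Lemma \ref{sew}.
\end{proof}

\section{The two-term addition theorem}

\begin{theorem}\label{main1}
Let $C$ be a smooth projective curve of genus $g\ge1$.
\begin{enumerate}
\item[(a)] $\Phi(u,v)$ is a polynomial in the functions $\wp_{ij}$ and $\wp_{ijk}$ of $u$ and $v$.
\item[(b)] Suppose that $C$ is a $(3,s)$ curve, or that $J$ has Picard number one. Then $\Phi(u,v)$ is a polynomial in the $\wp_{ij}(u)$ and $\wp_{ij}(v)$ alone if and only if $\Cat(e)\ne0$ at every half-period $e\notin\Theta$.
\item[(c)] Suppose that $x:C\to\PP^1$ is any map of degree three. Then $\Phi(u,v)$ is such a polynomial if and only if $(C,x)$ is not exceptional and $\Cat(e)\ne0$ at every half-period $e\notin\Theta$.
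\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{three}. Parts (b) and (c) follow from Lemma \ref{red} and Propositions \ref{picard}, \ref{trig} and \ref{exc}.
\end{proof}

\begin{theorem}\label{main2}
Consider the family of cyclic $(3,s)$ curves, for any $s>3$ prime to $3$, or any of the families \eqref{ns}. There is a polynomial $P$ with coefficients in $\QQ(\lambda)$ such that
\[
\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}=P\big(\wp_{ij}(u),\wp_{ij}(v)\big)
\]
on every smooth member at which the coefficients of $P$ are defined. A formula of this form, with complex coefficients, also holds for the general curve of each genus.
\end{theorem}

\begin{proof}
We first treat a very general member, meaning one outside a countable union of proper analytic subsets. The theta constant of a characteristic is holomorphic in the moduli, and its catalecticant is meromorphic. So it suffices to check their non-vanishing at one point of each connected family of pairs $(C,\kappa)$.

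On a cyclic $(3,s)$ curve the invariant characteristic $(g-1)\infty$ is effective, so it does not occur in (III). Proposition \ref{cyc} deals with all other even characteristics. Theorem \ref{main1}(b) therefore applies.

For the family \eqref{ns} with $n=2$ the result is in \cite{BEL}, so let $n\ge3$. The family contains the morsifications $y^n=x^s+ax+by+c$ of the singularity $y^n=x^s$. Its vanishing lattice is unimodular and contains that of $E_6$. The monodromy group of such a lattice is the full stabiliser in $\operatorname{Sp}(2g,\ZZ)$ of its quadratic form modulo $2$ \cite{Wa,Ja}. Here this form is that of the characteristic $(g-1)\infty$. The group has finite index, so the very general Jacobian has endomorphism ring $\ZZ$ and Picard number one. By Witt's theorem, the group is transitive on the even characteristics other than $(g-1)\infty$.

It remains to find one member with one ineffective characteristic for which $\Cat\ne0$. Every lattice polygon is the Newton polygon of a non-degenerate real curve with the maximal number $g+1$ of real components \cite[Appendix]{Mi}. Take the triangle with vertices $(0,0)$, $(s,0)$, $(0,n)$. After rescaling, the curve belongs to \eqref{ns}. Choosing $g$ real components as $a$-cycles, with anti-invariant $b$-cycles, gives a purely imaginary period matrix. Lemma \ref{real} supplies the required characteristic, and Theorem \ref{main1}(b) applies again.

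In each of these families we can thus choose a member whose parameters are algebraically independent over $\QQ$ and for which the formula holds with complex coefficients. Multiply the formula by a power of $\sigma(u)\sigma(v)$ and compare Taylor coefficients. This gives a linear system over $\QQ(\lambda)$ for the finitely many coefficients of $P$. It is solvable over $\CC$, hence over $\QQ(\lambda)$. The resulting identity of power series specialises to every member at which the coefficients are defined.

For the family of all curves of genus $g$, the monodromy group is $\operatorname{Sp}(2g,\ZZ)$, and there are real curves with $g+1$ real components. So the same argument treats the very general curve. By \eqref{F2}, the map $\wp$ varies algebraically in families, up to translation of its target. Being a closed embedding is a constructible condition \cite[9.6.1]{EGA}, so the result holds on a dense Zariski-open set.
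\end{proof}

\begin{cor}
On the cyclic $(3,5)$ curve \eqref{c35}, and in each of the other parametrised families of Theorem \ref{main2}, every function $Q_{ijk\ell}$ is a polynomial in the two-index $\wp$-functions with coefficients in $\QQ(\lambda)$.
\end{cor}

\begin{proof}
The function $Q_{ijk\ell}$ is even and holomorphic on $U$. Apply Lemma \ref{red}(b) to a very general member, and descend to $\QQ(\lambda)$ as above.
\end{proof}

\begin{remark}
The denominators cannot be avoided, even if the discriminant is inverted. The smooth curve $y^3=x^6-1$ takes the form \eqref{c35} when a branch point is sent to infinity. It is exceptional, by way of the map $(x,y)\mapsto(x^2,y)$ to the elliptic curve $y^3=X^3-1$. By Theorem \ref{main1}(c) it has no formula \eqref{goal}. Thus the three-index functions in Theorem \ref{main1}(a) cannot always be omitted.
\end{remark}

\begin{remark}
Together with \cite{BEL}, Theorem \ref{main1} gives a complete criterion in genus at most four, where every curve is hyperelliptic or trigonal. By \eqref{adj}, no curve of genus three is exceptional. A trigonal curve of genus four is exceptional exactly when it is a double cover of an elliptic curve. Indeed, $(\pi,x)$ is then birational onto a curve of arithmetic genus four, and so is an embedding.
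\end{remark}

\end{document}
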